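# Ultraviolet counterterms and flatness for the nonlinear sigma model in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We compute the complete on-shell two-loop counterterm of the three-dimensional nonlinear sigma model with an arbitrary Riemannian target, and its bosonic part in the supersymmetric model. For the bosonic model with a compact or locally symmetric target, we prove that it vanishes only if the target is flat. In the supersymmetric model it is non-zero for every non-flat symmetric space, every K3 surface and every Calabi–Yau threefold with non-zero Euler number. At higher loops we isolate a positive term quadratic in the curvature. It shows that generic targets, and all non-flat targets whose curvature decays faster than quadratically, need a new counterterm at every even loop order, even with extended supersymmetry.

## 1. Introduction

Nonlinear sigma models entered field theory as a description of pions [1]. In two dimensions their renormalization is a flow of the target metric, and finiteness is a geometric condition on the target [2,3]. In three dimensions they describe ordered antiferromagnets and the moduli of supersymmetric gauge theories. Some of them are then renormalizable in the $1/n$ expansion [4], while the loop expansion is non-renormalizable by power counting. Power counting does not tell us, however, for which targets the allowed divergences occur.

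De Carvalho Filho [5] studied this question at two loops with a Pauli–Villars regulator. That work found non-renormalizable terms in each case it examined, expected the same for extended supersymmetry, and conjectured that some of the infinities are spurious. Its counterterms are off shell and depend on the spin connection and on an infrared mass, so they do not decide which divergences are physical. Later results in three dimensions concern the effective Kähler potential [6], the thermodynamics of the $O(n)$ model [7] and the two-loop amplitude on a membrane [8]. For general targets in four dimensions, leading logarithms and two-loop counterterms were obtained in [9,10].

Here we find the physical two-loop divergence in three dimensions for every target, turn its vanishing into a geometric statement, and extend the analysis to all even loop orders. To our knowledge these results are new. We use the geometric form of tree amplitudes [11] and the known method of extracting divergences from unitarity cuts [12].

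Section 2 treats the bosonic model at two loops and Section 3 adds the fermions. Section 4 deals with higher loops. Section 5 collects the results and the cases left open.

## 2. The two-loop counterterm of the bosonic model

The action is

$$\mathcal S=\frac12\int d^3x\; g_{ij}(\phi)\,\partial_\mu\phi^i\partial^\mu\phi^j ,\tag{1}$$

with signature $(+,-,-)$ and a smooth connected target $\mathcal M$ without boundary. Indices $a,b,\dots,h$ refer to an orthonormal frame. The letter $R$ always denotes the Riemann tensor, with $R_{abcd}=\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}$ on the unit sphere.

We work in $d=3-2\epsilon$. An $L$-loop counterterm has $L+2$ derivatives, so Lorentz invariance and parity exclude poles for odd $L$. For even $L$ poles are allowed. The first occurs at two loops, and it is local and covariant on shell [3,13].

Put $v^i_\mu=\partial_\mu\phi^i$. Then $D_\mu v_\nu=D_\nu v_\mu$, the field equation is $D^\mu v_\mu=0$, and on shell $D^2v_\nu$ is cubic in $v$. Integration by parts therefore removes all four-derivative terms with fewer than three factors of $v$. Those with three factors are removed by the on-shell identity

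$$2\,D_\mu v^i_\nu\,v^{j\mu}v^{k\nu}=D_\mu\left(v^{j\mu}\,v^i\!\cdot v^k+v^{k\mu}\,v^i\!\cdot v^j-v^{i\mu}\,v^j\!\cdot v^k\right).$$

The divergence, which is minus the counterterm, is thus

$$\Gamma_{\rm div}=\frac1{4\epsilon}\int d^3x\;T_{ijkl}(\phi)\,(\partial\phi^i\!\cdot\partial\phi^j)(\partial\phi^k\!\cdot\partial\phi^l),\qquad T_{ijkl}=T_{jikl}=T_{klij}.\tag{2}$$

It gives the amplitude $ab\to cd$ around a constant vacuum the pole

$$\frac1{2\epsilon}\left(s^2T_{abcd}+t^2T_{acbd}+u^2T_{adbc}\right).\tag{3}$$

Since $s^2,t^2,u^2$ are linearly independent, this amplitude determines $T$ at each point of $\mathcal M$. No redefinition of the fields or of the metric can remove (3). The model is therefore renormalizable at two loops exactly when $T=0$.

We first need the tree amplitudes. Use normal coordinates, $g=\delta+h$, so that there are no cubic vertices, and define

$$S_{abcd}=\tfrac12\,(R_{acbd}+R_{adbc}).$$

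Let particles $a,b$ produce $m$ particles with flavours $e_i$ and momenta $k_i$. Put $P=p_a+p_b$ and $q=p_a-p_b$. At first order in $h$ the amplitude is $-\frac12\sum_{r<r'}s_{rr'}H_{rr'}$. Here $s_{rr'}$ is the Mandelstam invariant of two legs, and $H_{rr'}$ is $h$ evaluated on their flavours and differentiated along all the other flavours.

This sum is invariant under $H_{rr'}\to H_{rr'}+\xi_r+\xi_{r'}$, so we may set $H_{ab}=0$ and $H_{ai}+H_{bi}=0$. The linearized curvature is then given by $\nabla^{m-2}S_{abe_ie_j}=-\frac12H_{ij}$ and $\nabla^{m-2}R_{abe_ie_j}=H_{aj}-H_{ai}$, where the derivatives carry the remaining flavours. Using $\sum_i q\cdot k_i=0$ we get

$$A_m=\sum_{i<j}\Big[s_{ij}\,\nabla^{m-2}S_{abe_ie_j}+\frac1m\,q\cdot(k_j-k_i)\,\nabla^{m-2}R_{abe_ie_j}\Big].\tag{4}$$

For $m=2,3$ this is the full tree amplitude, obtained in another form in [11]. In particular $A_2=s\,(S+\frac12R\cos\theta)$, with $\cos\theta=(t-u)/s$.

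The volume of $m$-particle phase space, read from the Fourier transform of $(4\pi|x|)^{-m}$, is

$$\Phi_m=\frac{\pi\,s^{(m-3)/2}}{(m-2)!\,(4\pi)^{m-1}} .$$

To compute averages, write $k_i=\lambda_i\lambda_i^T$ with $\lambda_i\in\mathbb R^2$. The measure is proportional to $\prod d^2\lambda_i$, and $s_{ij}\propto(\lambda_i\wedge\lambda_j)^2$. A Gaussian weight depends only on the total energy, so ratios of moments are Gaussian ones. Normalizing by $\sum_{i<j} s_{ij}=s$ gives

$$\left(\langle s_{12}^2\rangle,\langle s_{12}s_{13}\rangle,\langle s_{12}s_{34}\rangle\right)=\frac{(24,\,8,\,4)\,s^2}{(m-1)m(m+1)(m+2)} .\tag{5}$$

Let $q'=p_c-p_d$. From $2P\cdot k_i=\sum_js_{ij}$ and rotational symmetry we also obtain

$$\langle q\cdot k_i\;q'\!\cdot k_j\rangle=\frac{(m\delta_{ij}-1)\,s^2\cos\theta}{(m-1)m(m+2)} .\tag{6}$$

The graph with two vertices (4) joined by $m$ lines therefore has imaginary part

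$$\frac{\Phi_m\,s^2}{2\,m!}\left[\frac{12G^0+8(m-2)G^1+(m-2)(m-3)G^2}{(m+1)(m+2)}+\frac{C\cos\theta}{2(m+2)}\right],\tag{7}$$

where

$$\begin{aligned}
G^0_{abcd}&=\nabla_{\cdots}S_{abef}\,\nabla_{\cdots}S_{cdef}, &
G^1_{abcd}&=\nabla_{g\cdots}S_{abef}\,\nabla_{e\cdots}S_{cdgf},\\
G^2_{abcd}&=\nabla_{gh\cdots}S_{abef}\,\nabla_{ef\cdots}S_{cdgh}, &
C_{abcd}&=\nabla_{\cdots}R_{abef}\,\nabla_{\cdots}R_{cdef}.
\end{aligned}$$

Each factor carries $m-2$ derivatives, and the dots are contracted. In all two-loop formulas below, $m=3$.

We treat four-index tensors as matrices, $(XY)_{abcd}=X_{abef}Y_{efcd}$, with $\operatorname{tr}X=X_{abab}$. For $m=2$, Eq. (7) gives the one-loop bubble

$$A^{(1)}_s=\rho(s)\left[sS^2+\tfrac18(t-u)R^2\right],\qquad \rho(s)=-\tfrac1{16}\sqrt{-s}.\tag{8}$$

To cross it we introduce

$$E_{abcd}=R_{aecf}R_{bedf},\qquad F_{abcd}=R_{aecf}R_{debf}.$$

Both matrices are symmetric, and both preserve the symmetric and the antisymmetric two-tensors. They satisfy $(S^2)_{acbd}=\frac12(E+F)_{abcd}$ and $(R^2)_{acbd}=2(E-F)_{abcd}$. With $x=-t/s=\sin^2(\theta/2)$,

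$$A^{(1)}_t=\frac{s^{3/2}}{64}\sqrt x\,\left[(3x-2)E+(x+2)F\right].\tag{9}$$

At two loops, tadpoles and subgraphs that depend on a single null momentum vanish. Three graphs remain:

- The chain of two bubbles is a product of finite one-loop integrals and has no pole.
- The sunset has the cut (7) with $m=3$.
- The wine glass is a bubble with one vertex replaced by a crossed bubble.

The cut of the wine glass is

$$\frac{s^2}{16}\left(\{S,b_0\}+\tfrac12\{R,b_1\}\cos\theta\right),\qquad b_\ell=2s^{-3/2}\langle A_t^{(1)}\cos\ell\theta\rangle .\tag{10}$$

Braces denote anticommutators, and the factor 2 accounts for the $u$ channel. The angular averages of $x^{1/2},x^{3/2},x^{5/2}$ are $2/\pi$, $4/(3\pi)$, $16/(15\pi)$, so

$$b_0=\frac{F}{6\pi},\qquad b_1=-\frac{E+2F}{30\pi}.$$

The cuts converge at $\epsilon=0$, including their soft and collinear regions. The poles are therefore simple and ultraviolet. Each $s$-channel graph is $(-s)^{-2\epsilon}$ times a real rational function, so its pole is its imaginary part divided by $2\pi\epsilon$. Write the total imaginary part as $\pi s^2(U+W\cos\theta)$, use $s^2\cos\theta=u^2-t^2$, and add the crossed channels. The result is

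$$\boxed{\begin{aligned}
T_{abcd}&=U_{abcd}-W_{acbd}-W_{adbc},\\
1920\pi^2\,U&=6G^0+4G^1+20\{S,F\},\\
1920\pi^2\,W&=C-2\{R,E+2F\}.
\end{aligned}}\tag{11}$$

To decide when $T$ vanishes we take its traces. Define

$$\begin{aligned}
I_1&=R_{abcd}R_{cdef}R_{efab}, & I_2&=R_{abcd}R_{aecf}R_{bedf},\\
I_3&=\mathrm{Ric}_{ab}R_{acde}R_{bcde}, & I_4&=\nabla_a\mathrm{Ric}_{bc}\,\nabla_b\mathrm{Ric}_{ac}.
\end{aligned}$$

We have $S_{aacd}=\mathrm{Ric}_{cd}$, and the Bianchi identities give

$$\begin{gathered}
\operatorname{tr}RE=I_2,\qquad \operatorname{tr}RF=I_2-\tfrac14I_1,\\
\operatorname{tr}SE=\tfrac14I_1-\tfrac12I_2,\qquad \operatorname{tr}SF=-\tfrac18I_1-\tfrac12I_2,\\
E_{aacd}=2F_{aacd}=R_{cefg}R_{defg},\qquad \operatorname{tr}G^0=2\operatorname{tr}G^1=\tfrac34|\nabla R|^2 .
\end{gathered}\tag{12}$$

Then $T_{aabb}=U_{aabb}-2\operatorname{tr}W$ and $T_{abab}=\operatorname{tr}U+\operatorname{tr}W$, with

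$$\begin{aligned}
1920\pi^2\,U_{aabb}&=6|\nabla\mathrm{Ric}|^2+4I_4+20I_3,\\
1920\pi^2\operatorname{tr}U&=6|\nabla R|^2-5I_1-20I_2,\\
1920\pi^2\operatorname{tr}W&=|\nabla R|^2+2I_1-12I_2 .
\end{aligned}\tag{13}$$

We also use the Lichnerowicz identity, which is the contraction of Lemma 7.2 of [14] with $R$:

$$\tfrac12\Delta|R|^2=|\nabla R|^2-4\left(|\nabla\mathrm{Ric}|^2-I_4\right)+2I_3-I_1-4I_2+4\nabla_a\left(R_{abcd}\nabla_c\mathrm{Ric}_{bd}\right).\tag{14}$$

We now consider two classes of targets.

*(i) Locally symmetric spaces.* On a Riemannian product, $T$ is the sum of the tensors of the factors. It changes sign between a symmetric space and its dual. It suffices to treat an irreducible space of compact type, with the metric given by minus the Killing form.

Then $\mathrm{Ric}=\frac12g$ and $R_{abcd}=f_{ab\alpha}f_{cd\alpha}$, where $f$ denotes the structure constants and Greek indices label the isotropy algebra. The non-zero eigenvalues of the matrix $R$ are those of

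$$f_{ab\alpha}f_{ab\beta}=\delta_{\alpha\beta}-f_{\gamma\delta\alpha}f_{\gamma\delta\beta}.$$

They lie in $[0,1]$, so $I_1\le|R|^2$. Equation (14) reads $I_1+4I_2=|R|^2$, and therefore

$$1920\pi^2\,T_{abab}=5I_1-8|R|^2\le-3|R|^2 .\tag{15}$$

Every non-flat locally symmetric target thus diverges.

For the $O(n)$ model on the unit sphere $S^{n-1}$, $F$ equals $n-2$ on symmetric tensors and $E+2F$ equals $3n-11$ on antisymmetric ones. With $\gamma_{\mu\nu}=g_{ij}\partial_\mu\phi^i\partial_\nu\phi^j$,

$$\Gamma_{\rm div}=\frac{8n-21}{960\pi^2\epsilon}\int d^3x\,\left[(\gamma^\mu{}_\mu)^2-\gamma_{\mu\nu}\gamma^{\mu\nu}\right].\tag{16}$$

The bracket vanishes for $n=2$, as it must for a free field. The $O(2)$ divergence reported in [5] is therefore not physical.

*(ii) Compact and complete spaces.* The cubic terms in $T_{aabb}+2T_{abab}$ form exactly the combination that occurs in (14). Eliminating them, we find

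$$1920\pi^2\,(T_{aabb}+2T_{abab})=2|\nabla R|^2+46|\nabla\mathrm{Ric}|^2-36I_4+\nabla_aV_a ,\tag{17}$$

where $V_a=5\nabla_a|R|^2-40R_{abcd}\nabla_c\mathrm{Ric}_{bd}$. The Cauchy–Schwarz inequality gives $I_4\le|\nabla\mathrm{Ric}|^2$. On a compact target it follows that

$$\int_{\mathcal M}(T_{aabb}+2T_{abab})\ \ge\ \frac1{960\pi^2}\int_{\mathcal M}|\nabla R|^2 .\tag{18}$$

So $T=0$ forces $\nabla R=0$, and then $R=0$ by (i).

The argument extends to complete targets whose geodesic balls $B_r$ satisfy

$$\liminf_{r\to\infty}\;r^{-2}\int_{B_r}|R|^2<\infty .\tag{19}$$

Take a function $\eta$ equal to 1 on $B_{r/2}$ and 0 outside $B_r$, with $|\nabla\eta|\le2/r$. Multiply (17) by $\eta^2$ and integrate. Since $|V|\le c\,|R||\nabla R|$, the condition $T=0$ gives

$$\int\eta^2|\nabla R|^2\le c'\Big(\int_{B_r\setminus B_{r/2}}\eta^2|\nabla R|^2\Big)^{1/2}\Big(r^{-2}\!\int_{B_r}|R|^2\Big)^{1/2}.$$

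Along a sequence of radii realizing (19), this shows first that $\int|\nabla R|^2$ is finite. The first factor on the right then tends to zero, so $\nabla R=0$. We have proved the following.

*If the target is compact, or complete with property (19), or locally symmetric, the bosonic model is renormalizable at two loops if and only if the target is flat.*

## 3. The supersymmetric model

The $\mathcal N=1$ model adds Majorana fermions with Lagrangian

$$\mathcal L_F=\tfrac i2\,\bar\psi^a\gamma^\mu\left(\partial_\mu\psi^a+\omega_i^{ab}\,\partial_\mu\phi^i\,\psi^b\right)+\tfrac1{12}R_{abcd}\,\bar\psi^a\psi^c\,\bar\psi^b\psi^d .$$

It has $\mathcal N=2$ supersymmetry on Kähler targets and $\mathcal N=4$ on hyperkähler ones [15]. The purely bosonic part of its divergence has the form (2), with a tensor $\tilde T$. In the four-scalar amplitude, the four-fermion vertex contributes only to the finite chain graph.

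The fermions couple minimally to the connection. The tree amplitude with one fermion pair $e,f$ and two or three scalars is therefore $\sum_rw_r\,p_r\cdot j$, summed over the incoming scalars. Here $w_r$ is the connection along leg $r$, differentiated along the other scalar legs. The fermion current obeys

$$j^\mu j^{\nu*}=2\left(k_e^\mu k_f^\nu+k_e^\nu k_f^\mu-\eta^{\mu\nu}k_e\!\cdot k_f\right).$$

By current conservation only the differences of the $w_r$ matter, and these are the linearized curvature. Hence

$$A(ab\to\psi_e\psi_f)=\tfrac12R_{abef}\,q\cdot j,\qquad A(ab\to\psi_e\psi_f\phi_g)=\tfrac12\nabla_gR_{abef}\,q\cdot j+\tfrac12Y_{abgef}\,P\cdot j,$$

where

$$Y_{abgef}=\nabla_aR_{bgef}+\nabla_bR_{agef}=2\left(\nabla_eS_{abfg}-\nabla_fS_{abeg}\right).$$

There are three new contributions.

The first is the sunset with two fermion lines. Equations (5) and (6) give $\langle|P\cdot j|^2\rangle=s^2/15$ and $\langle q\cdot j\;q'\!\cdot j^*\rangle=\frac15s^2\cos\theta$. Also $Y_{abgef}Y_{cdgef}=8(G^0-G^1)_{abcd}$. With the weight $\Phi_3/4$, this cut adds $4(G^0-G^1)$ to $1920\pi^2U$ and $\frac32C$ to $1920\pi^2W$.

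The second is the fermion bubble inside the wine glass. For a fermion pair at angle $\theta'$,

$$q\cdot j\;q'\!\cdot j^*=s^2\sin\theta'\,\sin(\theta'-\theta).\tag{20}$$

The average of (20) doubles the $R^2$ term in (8). Equation (9) becomes $\frac1{16}s^{3/2}\sqrt x\,[(x-1)E+F]$, which gives

$$b_0=\frac{3F-E}{12\pi},\qquad b_1=-\frac{E+5F}{60\pi}.$$

The third is the wine glass cut through two fermions. Its crossed bubble has one scalar line and one fermion line. The tree amplitude for $\phi_a\psi_c\to\phi_b\psi_d$ is $s\cos(\theta/2)R_{abcd}$. Its sign is fixed because minimally coupled scalars and fermions have the same forward amplitude.

Iterating this amplitude, with the bubble integral $1/(8\sqrt{-s})$ and the angular factor $\frac12$, replaces $R$ by $\rho(s)E$. The crossed bubble for $ab\to\psi_c\psi_d$ is thus $\frac12\rho(t)E_{abcd}\,q\cdot j$. By (20), this bubble and its $u$-channel partner add

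$$-\tfrac1{16}\langle\sqrt x\,\sin^2\theta\rangle\,E=-\frac{E}{15\pi}$$

to $b_1$.

Altogether $\tilde T_{abcd}=\tilde U_{abcd}-\tilde W_{acbd}-\tilde W_{adbc}$, with

$$\boxed{192\pi^2\,\tilde U=G^0+\{S,3F-E\},\qquad 768\pi^2\,\tilde W=C-2\{R,E+F\}.}\tag{21}$$

The traces follow from (12):

$$\begin{aligned}
192\pi^2\,\tilde T_{abab}&=|\nabla R|^2-I_1-4I_2,\\
192\pi^2\left(\tilde T_{aabb}+\tfrac12\tilde T_{abab}\right)&=|\nabla\mathrm{Ric}|^2+I_3-I_1+2I_2 .
\end{aligned}\tag{22}$$

We apply them to four classes of targets.

*(i) Locally symmetric spaces.* On an irreducible factor with $\mathrm{Ric}=\lambda g$, Eq. (14) gives $96\pi^2\tilde T_{abab}=-\lambda|R|^2$. Only flat spaces are finite.

*(ii) Compact spaces that are Einstein or have $\mathrm{Ric}\le0$.* Integrating (14), we get

$$96\pi^2\int\tilde T_{abab}=\int\left(|\nabla_aR_{abcd}|^2-I_3\right).$$

For an Einstein space the right side is $-\lambda\int|R|^2$. If $\mathrm{Ric}\le0$, then $I_3\le0$, with equality only where $\mathrm{Ric}=0$. In both cases finiteness requires a Ricci-flat metric.

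*(iii) Complete Ricci-flat spaces.* Now (14) and (22) give

$$384\pi^2\,\tilde T_{abab}=\Delta|R|^2 .\tag{23}$$

A non-negative harmonic function on a complete manifold with $\mathrm{Ric}\ge0$ is constant [16]. Finiteness therefore requires

$$|R|=\text{const},\qquad I_1=2I_2,\qquad|\nabla R|^2=3I_1 .\tag{24}$$

In six dimensions the Euler density of a Ricci-flat metric is proportional to $I_1-2I_2$. So every compact Calabi–Yau threefold with non-zero Euler number diverges.

For K3, choose the orientation in which the curvature is the self-dual Weyl operator $\mathcal W$. Then $I_1=24\det\mathcal W$. Since K3 is not flat, (24) would imply $\mathcal W\ne0$ and $\det\mathcal W\ge0$ everywhere. LeBrun proved that a simply connected compact oriented Einstein four-manifold with these two properties is diffeomorphic to a del Pezzo surface (Theorem C and the corollary to Theorem A in [17]). Such a surface has second Betti number at most 9, while that of K3 is 22. Hence the $\mathcal N=4$ model diverges at two loops for every Ricci-flat metric on K3.

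*(iv) Surfaces.* For Gauss curvature $K$, the tensor $\tilde T$ is invariant under frame rotations, and

$$\tilde T_{aabb}=0,\qquad 48\pi^2\,\tilde T_{abab}=|\nabla K|^2-2K^3 .$$

The first equation is a check on (21). It says that in a complex coordinate $z$ the divergence is proportional to $|\partial z\cdot\partial z|^2$. This is the bosonic part of the $\mathcal N=2$ invariant $\int d^4\theta\,(D\Phi)^2(\bar D\bar\Phi)^2$.

The condition $\tilde T=0$ has non-flat local solutions, for example $dr^2+r\cos^2(\frac{\sqrt7}2\ln r)\,dy^2$, for which $K=2/r^2$. No such solution is complete. Indeed $K^{-1/2}$ has a gradient of constant length, so it reaches zero at a finite distance.

## 4. Counterterms at higher loop orders

Fix an even $L\ge2$, in either model. Consider the simple pole of the minimally subtracted $L$-loop counterterm for four scalars, in normal coordinates at a point and on shell. If it is non-zero, it contributes to the amplitude and no field redefinition removes it. By dimensional analysis its coefficients are contractions of products

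$$\nabla^{k_1}R\cdots\nabla^{k_p}R,\qquad\sum_i(k_i+2)=2L+2 .\tag{25}$$

Only $k_i\le L-1$ can occur. To see this, split a graph at any one vertex into the pieces that meet only there. The counterterm factorizes over these pieces. A piece with $\ell\ge1$ loops and at most one external leg, of momentum $p$, contributes a factor $(p^2)^{\ell/2}=0$.

So each piece has at least two external legs. If the vertex itself has $e$ external legs, then $e\le2$ and there are at most $2-e/2$ pieces. A piece attached by $k$ lines contains at least $k-1$ loops. The valence of the vertex is therefore at most $e+L+2-e/2\le L+3$. Such a vertex contains at most $L-1$ derivatives of $R$.

Every vertex is at least linear in the curvature. The only surviving terms in (25) with $p\le2$ therefore come from two vertices joined by $L+1$ lines, with two external legs on each. The subtractions of this graph are tadpoles and vanish, so its pole is its imaginary part divided by $\pi L\epsilon$. In the bosonic model, Eq. (7) gives it in closed form:

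$$\frac{s^{L/2+1}}{2L\epsilon\,(4\pi)^L(L-1)!\,(L+1)!}\left[\frac{12G^0+8(L-1)G^1+(L-1)(L-2)G^2}{(L+2)(L+3)}+\frac{C\cos\theta}{2(L+3)}\right]+\text{crossed}.\tag{26}$$

Now give all four legs the same unit flavour $X$. The $\cos\theta$ term drops out. What remains is $s^{L/2+1}+t^{L/2+1}+u^{L/2+1}$ times a positive multiple of

$$\sum_{e_1,\dots,e_{L+1}}\Big\langle\Big(\sum_{i<j}\frac{s_{ij}}{s}\,\nabla^{L-1}R_{Xe_iXe_j}\Big)^2\Big\rangle .$$

If this average vanishes, the inner sum vanishes on all of phase space. Sending all but two momenta to zero then gives $\nabla^{L-1}R_{XeXf}=0$. If this holds for every $X$, the linearized tensor $\nabla^{L-1}R$ vanishes. In the supersymmetric model, cuts through fermions add further squares, which are again independent of $\theta$.

Let $\mathcal D_L$ be the residue of the full $L$-loop divergence, evaluated at $(s,t,u)=(2,-1,-1)$ and averaged over $X$. The kinematic factor above is positive at this point. We have shown that

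$$\mathcal D_L=Q_L(\nabla^{L-1}R)+\text{terms (25) with }p\ge3,\tag{27}$$

where $Q_L$ is a positive definite quadratic form. Wherever $\mathcal D_L=0$, it follows that

$$|\nabla^{L-1}R|^2\le c\sum_{p\ge3}|\nabla^{k_1}R|\cdots|\nabla^{k_p}R| ,\tag{28}$$

with $c$ depending only on $L$ and $\dim\mathcal M$. By (25), each product on the right has at most one factor with $k_i=L-1$. This has two consequences.

*(i) Targets with decaying curvature.* Suppose $\mathcal M$ contains a unit-speed curve, with parameter $r\in[1,\infty)$, along which

$$y_k(r)=r^{k+2}\,|\nabla^kR|\to0\quad\text{for every }k .\tag{29}$$

Assume that $\mathcal D_L\equiv0$. Put $z_k(r)=\sup_{r'\ge r}y_k(r')$ and $z=\max_{k\le L-2}z_k$. Once $z\le1$, Eq. (28) gives $z_{L-1}^2\le c'(z^3+z_{L-1}z^2)$, and hence $z_{L-1}\le c''z^{3/2}$.

On the other hand, integrating $\nabla^{k+1}R$ inward from infinity gives $z_k\le z_{k+1}/(k+2)$. Thus $z\le c''z^{3/2}$. Since $z\to0$, we conclude that $z=0$ for large $r$.

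So $w=\sum_{k\le L-2}|\nabla^kR|$ vanishes at some point. On compact sets (28) bounds $|\nabla^{L-1}R|$ by a constant times $w$. Along any path of finite length we then have $|w'|\le\text{const}\cdot w$. Gronwall's inequality gives $w\equiv0$, so $\mathcal M$ is flat.

*A non-flat target with property (29) therefore needs a new counterterm at every even loop order, in both models.*

This covers the cigar, the Euclidean Schwarzschild metric, and the Eguchi–Hanson, Taub–NUT and Atiyah–Hitchin metrics. The last three have $\mathcal N=4$ supersymmetry.

*(ii) Generic targets.* Let $\dim\mathcal M\ge2$ and fix a point. Near it, add to the metric $\tau$ times a homogeneous polynomial of degree $L+1$ with non-zero linearized curvature, cut off smoothly. At the point this shifts $\nabla^{L-1}R$ linearly in $\tau$ and leaves the lower derivatives unchanged.

By (27), $\mathcal D_L$ at the point is a quadratic polynomial in $\tau$ with positive leading coefficient. The metrics for which it is non-zero are thus open and dense in the $C^\infty$ topology. By Baire's theorem, *a generic metric on any manifold of dimension at least two needs a new counterterm at every even loop order.* The same holds for a generic metric in a fixed Kähler class, by perturbing the Kähler potential at degree $L+3$.

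## 5. Conclusions

The physical two-loop divergence of the three-dimensional sigma model is the single operator (2), with coefficient (11). For compact targets it vanishes only when the metric is flat. This replaces the case-by-case evidence of [5] by a necessary and sufficient condition.

With supersymmetry the coefficient of the bosonic operator is (21). The divergence expected in [5] for extended supersymmetry does occur, even for $\mathcal N=4$ on K3. For generic targets, and for non-flat ones with decaying curvature, minimal subtraction requires infinitely many counterterms. These statements concern the loop expansion about the free theory and do not conflict with the renormalizability of the $1/n$ expansion.

Some cases remain open. The argument of Section 4 says nothing about symmetric spaces beyond two loops, because (26) vanishes for them. In the supersymmetric model we have not computed the fermionic counterterms, and the two-loop classification is incomplete. Above two target dimensions it leaves out compact non-Einstein targets with some positive Ricci curvature, and any non-flat Ricci-flat metrics that may satisfy (24).
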